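\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Sal}{\mathbf{S}}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\lt}{\vartriangleleft}
\newcommand{\lte}{\trianglelefteq}
\newcommand{\ov}[1]{\overline{#1}}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{ex}{Example}

\begin{document}

\title{Concave functions and minimality of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Dimca and Papadima \cite{DP} and Randell \cite{Ra} showed that the complement
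of a hyperplane arrangement in $\C^n$ is \emph{minimal}: some $CW$-complex
homotopy equivalent to it has, for each $k$, exactly $b_k$ cells of dimension
$k$, where $b_k$ is the Betti number. For complexified real arrangements,
Yoshinaga \cite{Yo} indexed the $k$-cells by the chambers that meet the $k$-th
member of a generic flag and miss the previous one.

Salvetti and Settepanella \cite{SS} looked for the minimal complex inside the
Salvetti complex $\Sal$. From generic polar coordinates they derive a total
ordering of the facets of the arrangement, and from the ordering a collection
$\Phi$ of pairs of cells of $\Sal$. Their main result, \cite[Theorem 6]{SS},
states that $\Phi$ is a combinatorial gradient field, and describes its pairs
and its singular cells in terms of the ordering. Minimality is a consequence.
The same field is studied in \cite{DS} by means of flips of pseudohyperplanes.

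Other optimal gradient fields were found later. Delucchi \cite{De} treats
central arrangements with recursive coatom orderings, and \cite{dAD} extends
this to the affine case. Adiprasito \cite{Ad} treats $2$-arrangements with an
Alexander duality for Morse matchings. The most direct argument we know is that
of Lofano and Paolini \cite{LP}. They order the chambers by distance from a
generic point, cut $\Sal$ accordingly into pieces, cut the pieces into sets of
visible faces of polyhedra, match each set by a shelling, and patch the
matchings together.

Here we give a short proof of the theorem of Salvetti and Settepanella, with a
necessary correction explained below. We attach a concave piecewise affine
function to every facet, passing from a facet $F$ to the next ones by the rule
$$\ph\ \longmapsto\ \ph-\la\sum_{H\supset F}|\alpha_H| ,$$
where $\alpha_H$ is an equation of the hyperplane $H$. The numbers $\la>0$ order
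the facets. A concave function lies below each of its affine pieces, and this
one inequality (Lemma \ref{key}) shows both that $\Phi$ is a vector field and
that it has no closed paths. The proof needs no polar coordinates, deformation
arguments, shellability or patching of matchings. Its only geometric input is
that a pointed polyhedral cone is spanned by its edges.

The correction concerns the ordering. \emph{With the definitions of \cite{SS}
taken literally, part (i) of their theorem is false in dimension $3$.} We
exhibit four planes for which $\Phi$ is not a vector field, and five planes for
which it has a closed path. We have not seen this pointed out before. The fault
lies in one clause of the definition, the rule that compares facets having the
same lowest point, and we replace that clause. What we prove is the following.
\begin{itemize}
\item[--] With the new rule, all four parts of \cite[Theorem 6]{SS} hold, for
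every arrangement and every generic system of polar coordinates (indeed for
every generic flag). The definition of $\Phi$ from the ordering is unchanged,
and the singular cells are exactly those listed in \cite{SS}.
\item[--] For $n\le2$ the original ordering is one of ours, so the original
statement is obtained as it stands.
\end{itemize}

We use no result of \cite{SS}, but we owe to that paper the statement, the
definition of $\Phi$, the plan of the acyclicity argument (along a path one
facet decreases, and while it is constant another increases), and the count of
singular cells by opposite chambers. Our rule is related to the line shellings of
Bruggesser and Mani \cite{BM} (Remark \ref{shell}); shellings were brought to
this problem in \cite{De,LP}.

Section 2 recalls Forman's theory, and Section 3 contains the whole proof.
Section 4 compares the two orderings and gives the counterexamples. Statements
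of \cite{SS} are numbered as in the arXiv version.

\section{Combinatorial Morse theory}

Let $K$ be a finite regular $CW$-complex. A \emph{combinatorial vector field} on
$K$ is a set of pairwise disjoint pairs $(\sigma,\tau)$ of cells, with $\sigma$
a face of $\tau$ of codimension one. We call $\sigma$ the \emph{origin} and
$\tau$ the \emph{end} of the pair. Cells in no pair are \emph{singular}. A
\emph{path} is a sequence of pairs $(\sigma_0,\tau_0),\dots,(\sigma_r,\tau_r)$,
$r\ge1$, in which $\sigma_{i+1}$ is a codimension-one face of $\tau_i$ other
than $\sigma_i$. It is \emph{closed} if $\sigma_r=\sigma_0$.

\begin{teo}[Forman \cite{Fo98,Fo02}]\label{forman}
A combinatorial vector field is the gradient of a combinatorial Morse function
if and only if it has no closed path. In that case $K$ is homotopy equivalent to
a $CW$-complex with one $k$-cell for each singular $k$-cell.
\end{teo}

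\section{Applications to hyperplane arrangements}

\subsection{Notation and background}

Throughout, $\A$ is a finite essential arrangement of affine hyperplanes in
$\R^n$, and $M(\A)\subset\C^n$ is the complement of its complexification. The
\emph{flats} are the non-empty intersections of hyperplanes, $\R^n$ included.
The arrangement cuts $\R^n$ into relatively open \emph{facets}, forming a set
$\St$; the open ones are the \emph{chambers}. A superscript on a facet is its
codimension. We write $E\prec F$ when $F\subset\ov E$, equality being allowed.
The affine span of $F$ is $|F|$, and $\A_F$ is the set of hyperplanes containing
$F$.

By \cite{Sa}, $M(\A)$ is homotopy equivalent to a regular $CW$-complex $\Sal$
with one $k$-cell $[C\prec F^k]$ for each chamber $C$ and facet $F^k\subset\ov C$.
The cell $[D\prec G]$ is a face of $[C\prec F]$ if and only if $G\prec F$ and no
hyperplane of $\A_G$ separates $C$ from $D$.

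A \emph{ray at $F$} is a facet $G\prec F$ with $\dim G=\dim F+1$. If also
$E\prec G$, we call $G$ a \emph{ray of $E$ at $F$}. Note that two functions which
are affine on $\ov G$ and zero on $F$ are proportional on $G$, and each has
constant sign there.

For $E\prec F$, let $T(E,F)\supset\ov E$ be the closure of the facet of $\A_F$
containing $E$. Modulo $|F|$ it is a pointed polyhedral cone, whose edges
correspond to the rays of $E$ at $F$. Hence:
\begin{itemize}
\item[(R)] \emph{If an affine function vanishes on $F$ and is $\ge0$ on all rays
of $E$ at $F$, then it is $\ge0$ on $T(E,F)$. The same holds with $\le0$.}
\end{itemize}

\subsection{Generic flags}

Given affine coordinates $x_1,\dots,x_n$, set $V_k=\{x_{k+1}=\dots=x_n=0\}$ and
$x_0=1$.

\begin{df}\label{flag}
The flag $V_0\subset\dots\subset V_n$ is \emph{generic} if, for all $k$, each
flat of codimension $k$ meets $V_k$ in exactly one point, and $x_k>0$ at that
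point.
\end{df}

A flat of codimension $k$ then meets $V_j$ if and only if $j\ge k$. Generic flags
are built downwards from $V_n=\R^n$: the flats of codimension $k$ and $k-1$ cut
$V_k$ in finitely many points and lines, and we take for $V_{k-1}$ a hyperplane
of $V_k$ which is parallel to none of the lines and has all the points strictly
on one side. Fix a generic flag.

A \emph{root} is a facet $R$ of some codimension $k$ that meets $V_k$. Let $P_R$
be the point $R\cap V_k$, and let $\ph_R$ be the affine function on $\R^n$ which
vanishes on $|R|$ and equals $x_k-x_k(P_R)$ on $V_k$. The span of a ray at $R$
meets $V_{k-1}$, where $\ph_R<0$. So $\ph_R$ is non-zero on every ray at $R$.
As $|R|$ and $V_k$ are complementary, every facet $E\prec R$ meets $V_k$, and (R)
gives
\begin{equation}\label{min}
\ph_R\ge0\ \text{ on }E\quad\Longleftrightarrow\quad
P_R\ \text{ minimizes }x_k\text{ on }\ov E\cap V_k .
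\end{equation}
In that case $P_R$ is the only minimum point. The same holds for $\ph_R\le0$ and
maximum points.

We list the roots by increasing codimension, in any way such that:
\begin{itemize}
\item[(M)] \emph{If $P_R$ minimizes (resp.\ maximizes) $x_k$ on $\ov E\cap V_k$,
then $R=R^k$ is the first (resp.\ last) root of codimension $k$ in $\ov E$.}
\end{itemize}
For instance, the roots of codimension $k$ may be listed by increasing
$x_k(P_R)$, with ties broken arbitrarily.

\subsection{Orderings on $\St$}

\begin{df}
A \emph{height} at a facet $F$ is a concave function $\ph_F:\R^n\to\R$ which is
affine on the closure of each facet, zero on $F$, and non-zero on each ray at
$F$. A ray at $F$ is \emph{ascending} if $\ph_F>0$ on it. The \emph{block} of $F$
is
$$U(F)=\{E\prec F:\ \ph_F\ge0\text{ on }E\}.$$
\end{df}

By (R), a facet $E\prec F$ is in $U(F)$ if and only if all its rays at $F$ are
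ascending. Each root $R$ comes with the height $\ph_R$.

\begin{lem}\label{roots}
Each facet $E$ lies in the block of exactly one root $R$. The codimension of $R$
is the least $k$ such that $\ov E$ meets $V_k$, and $R$ is the first root
contained in $\ov E$.
\end{lem}

\begin{proof}
Let $k$ be that least index. The function $x_k$ has no zero on the polyhedron
$\ov E\cap V_k$, so $|x_k|$ is affine there and attains its minimum at some point
$P$. Let $R\subset\ov E$ be the facet containing $P$. Since $R\cap V_k$ is open
in $|R|\cap V_k$, the function $x_k$ is a non-zero constant on $|R|\cap V_k$.
Thus $|R|$ meets $V_k$ and misses $V_{k-1}$, so $R$ is a root of codimension $k$
and $P=P_R$. In particular $x_k>0$ on $\ov E\cap V_k$, and $E\in U(R)$ by
\eqref{min}.

If $E\in U(R')$ for a root $R'$ of codimension $j$, then $x_j>0$ on
$\ov E\cap V_j$ by \eqref{min}. Hence $j=k$ and $P_{R'}=P$. Finally, all roots in
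$\ov E$ have codimension $\ge k$, so $R$ is the first of them by (M).
\end{proof}

Let now $\ph_F$ be a height at any facet $F$. Choose an affine equation
$\alpha_H$ for each $H\in\A_F$ and put
$$N_F=\sum_{H\in\A_F}|\alpha_H| .$$
On a ray $G$ at $F$ the function $N_F$ is positive and $\ph_F/N_F$ is a constant
$\la(G)$, the \emph{slope} of $G$. The ascending rays are those of positive
slope.

We can arrange that their slopes are distinct. Indeed, two ascending rays
$G\ne G'$ have different spans, for otherwise they would be opposite across $F$,
contradicting concavity. So some $H\in\A_F$ contains $G$ and not $G'$. If we
rescale the equations by positive factors, $1/\la(G)-1/\la(G')$ is therefore a
non-zero linear form in these factors, and a generic choice will do. Having made
it, we define for each ascending ray $G$ at $F$
$$\ph_G=\ph_F-\la(G)\,N_F .$$
This function vanishes on $F$, and
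\begin{equation}\label{slope}
\ph_G=\bigl(\la(G')-\la(G)\bigr)N_F\qquad\text{on every ray $G'$ at $F$.}
\end{equation}

\begin{lem}\label{split}
The function $\ph_G$ is a height at $G$. The block $U(F)$ is the disjoint union
of $\{F\}$ and the blocks $U(G)$ of the ascending rays at $F$. A facet
$E\in U(F)\setminus\{F\}$ lies in the block of its ray of least slope.
\end{lem}

\begin{proof}
Since $N_F$ is convex and $\la(G)>0$, the function $\ph_G$ is concave. It is
affine on closed facets and zero on $G$. A ray $E$ at $G$ has dimension
$\dim F+2$, so it has a second ray $G'\neq G$ at $F$. By \eqref{slope},
$\ph_G\ne0$ on $G'\subset\ov E$, hence on $E$. So $\ph_G$ is a height.

Let $E\precneqq F$. By \eqref{slope} and (R), $E\in U(G)$ if and only if $G$ has
least slope among the rays of $E$ at $F$. An ascending $G$ with this property
exists precisely when all these rays are ascending, that is, when $E\in U(F)$.
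It is then unique.
\end{proof}

Apply Lemma \ref{split} to the roots, then to their ascending rays, and so on.
Dimensions increase and all unions are disjoint, so every facet $F$ is reached
exactly once and receives one height $\ph_F$. In particular:
\begin{itemize}
\item[(T)] \emph{A root is not an ascending ray at any facet. Every other facet
is an ascending ray at exactly one facet.}
\end{itemize}

\begin{df}[Slope Ordering]\label{order}
List the blocks of the roots in the order of the roots. Recursively, list each
block $U(F)$ by writing $F$ first, and then the blocks of its ascending rays by
increasing slope. The resulting total ordering $\lt$ of $\St$ is called a
\emph{slope ordering}.
\end{df}

\begin{lem}\label{compare}
If $E\prec F$, then $F\lte E$ if and only if $E\in U(F)$. In particular, a ray
$G$ at $F$ is ascending if and only if $F\lt G$.
\end{lem}

\begin{proof}
The facet $F$ is the first of its block. Suppose $E\notin U(F)$. Then $E\neq F$,
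so also $F\notin U(E)$. Hence at some stage $E$ and $F$ fall into different
blocks, $E\in U(G)$ and $F\in U(G')$, where $G,G'$ are two roots or two ascending
rays at one facet. As $G'\subset\ov F\subset\ov E$, Lemma \ref{roots} or Lemma
\ref{split} shows that $G$ precedes $G'$. Thus $E\lt F$.
\end{proof}

\begin{rmk}\label{shell}
The function $N_F$ is the support function of a zonotope whose maximal proper
faces correspond to the rays at $F$. When $\ph_F$ is affine, the half-line from
the center in the direction of its gradient crosses the span of the face
corresponding to an ascending $G$ at time $1/\la(G)$. So the slopes reverse the
order of a line shelling \cite{BM}. We do not use this.
\end{rmk}

\subsection{Combinatorial vector fields}

The following definition is \cite[Definition 4.7]{SS}. It makes sense for any
total ordering $\lt$ of $\St$.

\begin{df}[Gradient]\label{gradient}
Put $\Phi_0=\emptyset$. Let $\Phi_{j+1}$ consist of the pairs
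$([C\prec F^j],[C\prec F^{j+1}])$ such that $F^j\prec F^{j+1}$,
$F^{j+1}\lt F^j$, and $[C\prec F^j]$ is not the end of a pair in $\Phi_j$. Let
$\Phi=\bigcup_j\Phi_j$.
\end{df}

Fix a slope ordering. Borrowing a term from \cite{SS}, call a cell $[C\prec F]$
\emph{locally critical} if $C$ has no ascending ray at $F$. Concavity is
exploited in the next lemma.

\begin{lem}\label{key}
Let $G$ be an ascending ray at $F$, and let $C\prec G$ be a chamber. The
following are equivalent:
\begin{itemize}
\item[(1)] $[C\prec G]$ is locally critical;
\item[(2)] $G$ has the greatest slope among the rays at $F$ contained in
$T(C,G)$;
\item[(3)] $G$ has the greatest slope among the rays of $C$ at $F$.
\end{itemize}
\end{lem}

\begin{proof}
Assume (1), and let $\ell$ be the affine function that agrees with $\ph_G$ on
$\ov C$. By (R), $\ell\le0$ on $T(C,G)$. By concavity, $\ph_G\le\ell$ everywhere.
So $\ph_G\le0$ on $T(C,G)$, and \eqref{slope} gives (2). Next, (2) implies (3)
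because $\ov C\subset T(C,G)$. Finally, if (3) holds, then $\ph_G\le0$ on $\ov C$
by \eqref{slope} and (R), which gives (1).
\end{proof}

\begin{teo}\label{main}
For every generic flag and every slope ordering, the following hold.
\begin{itemize}
\item[(i)] $\Phi$ is a combinatorial vector field on $\Sal$, and it is the
gradient of a combinatorial Morse function.
\item[(ii)] Let $C\prec F^j\prec F^{j+1}$. Then
$([C\prec F^j],[C\prec F^{j+1}])\in\Phi$ if and only if
\begin{itemize}
\item[(a)] $F^{j+1}\lt F^j$, and
\item[(b)] $F^{j-1}\lt F^j$ whenever $C\prec F^{j-1}\prec F^j$.
\end{itemize}
\item[(iii)] A cell $[C\prec F^j]$ is the end of a pair of $\Phi$ if and only if
some $F^{j-1}$ satisfies $C\prec F^{j-1}\prec F^j$ and $F^j\lt F^{j-1}$. The
origin of that pair is $[C\prec G]$, where $G$ is the greatest such $F^{j-1}$. In
particular, $F^j$ occurs in the end of some pair if and only if $F^j\lt F^{j-1}$
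for some $F^{j-1}\prec F^j$.
\item[(iv)] The singular $k$-cells form the set
\begin{equation}\label{sing}
\bigl\{[C\prec F^k]:\ F^k\cap V_k\ne\emptyset,\ \text{ and }E\lt F^k
\text{ whenever }C\prec E\precneqq F^k\bigr\}.
\end{equation}
Equivalently, $F^k$ is the greatest of the facets in $\ov C$ that meet $V_k$.
\end{itemize}
\end{teo}

\begin{proof}
By Lemma \ref{compare}, conditions (a) and (b) say that $F^j$ is ascending at
$F^{j+1}$ and that $[C\prec F^j]$ is locally critical. Let $\Psi$ be the set of
pairs with these two properties. By Lemma \ref{key}, a cell $[C\prec F]$ is the
end of a pair of $\Psi$ if and only if it is not locally critical. The pair is
then unique, and it comes from the greatest ascending ray of $C$ at $F$. So
$\Psi$ obeys the recursion of Definition \ref{gradient}, and $\Psi=\Phi$. This
proves (ii) and (iii).

Only locally critical cells $[C\prec F]$ can be origins. By (T), such a cell is
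the origin of no pair if $F$ is a root, and of exactly one pair otherwise. Hence
$\Phi$ is a vector field, and its singular cells are the locally critical cells
whose facet is a root.

Consider two consecutive pairs of a path,
$$([C\prec G],[C\prec F]),\qquad([C'\prec G'],[C'\prec F']).$$
Since $[C'\prec G']$ is a face of $[C\prec F]$ other than $[C\prec G]$, the facet
$G'$ is a ray at $F$ other than $G$, and $\ov C\subset T(C',G')$. If $G'$ is not
ascending at $F$, then $F'\lt G'\lt F$. If it is ascending, then $F'=F$ by (T),
and Lemma \ref{key}(2), applied to $[C'\prec G']$, gives $G\lt G'$. Thus at each
step either $F$ decreases, or $F$ stays fixed and $G$ increases. No path is
closed, and Theorem \ref{forman} gives (i).

A cell $[C\prec F]$ is locally critical exactly when $U(F)$ contains no $E$ with
$C\prec E\precneqq F$. With Lemma \ref{compare} this gives \eqref{sing}. For the
last assertion, let $[C\prec F^k]$ be singular. Then $\ph_F\le0$ on $C$, so $P_F$
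maximizes $x_k$ on $\ov C\cap V_k$. Any other facet $E\subset\ov C$ meeting $V_k$
lies in the block of a root $R\subset\ov C$ of codimension $\le k$, and $R\ne F$
as just seen. By (M), $R$ precedes $F$, so $E\lt F$. The converse holds because
if $F^k$ meets $V_k$, so does every $E\prec F^k$.
\end{proof}

\begin{cor}\label{minimal}
The singular $k$-cells correspond bijectively to the chambers whose closure meets
$V_k$ and misses $V_{k-1}$. Their number is $b_k(M(\A))$, so $M(\A)$ is minimal.
\end{cor}

\begin{proof}
Let $R$ be a root, $C\prec R$ a chamber, and $\tilde C$ the chamber opposite to
$C$ across $R$. As $\ph_R$ is affine, it is $\le0$ on $T(C,R)$ if and only if it
is $\ge0$ on $T(\tilde C,R)$. So $[C\prec R]$ is singular if and only if
$\tilde C\in U(R)$, and Lemma \ref{roots} gives the bijection. If $c_k$ is the
number of singular $k$-cells, then $c_k\ge b_k$ by Theorem \ref{forman}, and
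$\sum c_k$ is the number of chambers. By the formulas of Zaslavsky \cite{Za} and
Orlik and Solomon \cite{OS}, the number of chambers is $\sum b_k$. Hence
$c_k=b_k$ for all $k$.
\end{proof}

\section{The polar ordering}

\subsection{Comparison of the two orderings}

Take orthonormal coordinates. The polar coordinates of a point $x$ are
$\te_0=\|x\|$ and, for $1\le i\le n-1$, the angle $\te_i$ that
$(0,\dots,0,x_i,\dots,x_n)$ makes with the positive $i$-th axis. The last angle
is oriented, and the angle of a zero vector is $0$. Fixing the values
$\bar\te=(\bar\te_i,\dots,\bar\te_{n-1})$ of the last angles defines an open
$i$-dimensional half-space $V_i(\bar\te)$, with
$V_i(0,\dots,0)=V_i\cap\{x_i>0\}$ for $1\le i<n$.

In \cite[Definition 4.2]{SS} the system is called generic if the origin lies in a
chamber and, for some $\delta\in(0,\pi/2)$:
\begin{itemize}
\item[--] the bounded facets lie in the open cone
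$B=\{0<\te_i<\delta,\ i=1,\dots,n-1\}$;
\item[--] each $V_i(\bar\te)$ with all $\bar\te_j\in[0,\delta]$ is transversal to
every flat of codimension $\le i$, and meets it at some point of $\ov B$.
\end{itemize}
Taking $\bar\te=0$ shows that the flag is then generic in the sense of Definition
\ref{flag}.

For a facet $E$, let $k$ be least such that $\ov E$ meets $V_k$. Let $P(E)$ be
the point of $\ov E\cap V_k$ that minimizes $\te_{k-1}$ (the origin if $k=0$).
The \emph{polar ordering} \cite[Definition 4.5]{SS} follows three rules.
\begin{itemize}
\item[(P1)] Facets with different points $P(E)$ are compared lexicographically by
the coordinates $(\te_{n-1},\dots,\te_0)$ of these points.
\item[(P2)] Among the facets with the same point $P$, the one containing $P$ is
first.
\item[(P3)] To compare the others, one cuts them with
$V_{k-1}(\te_{k-1}(P)+\epsilon,0,\dots,0)$, for small $\epsilon>0$, and applies
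the same rules to the sections.
\end{itemize}

\begin{prop}\label{polar}
Fix generic polar coordinates and list the roots according to (P1). This list
satisfies (M), and the slope orderings built on it satisfy (P1) and (P2). The set
\eqref{sing} is the same for them as for the polar ordering. If $n\le2$, the
polar ordering is one of them.
\end{prop}

\begin{proof}
Rule (P1) lists the roots by increasing codimension $k$, and then by
$\te_{k-1}$. Let $R$ be a root of codimension $k\ge2$, and consider the linear
function
$$\psi=x_k\cot\te_{k-1}(P_R)-x_{k-1}$$
on $V_k$. Where $x_k>0$, its sign is that of $\te_{k-1}-\te_{k-1}(P_R)$. The span
of a ray at $R$ cuts $V_k$ in a line. On this line $\psi$ and $\ph_R$ both vanish
at $P_R$, and both are negative at the point lying in $V_{k-1}$, since
$x_{k-1}>0$ there. So they have the same sign along the line. Consequently, if
$P_R$ minimizes (resp.\ maximizes) $x_k$ on $\ov E\cap V_k$, it is the only point
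minimizing (resp.\ maximizing) $\te_{k-1}$ on the part where $x_k>0$. For $k=1$
this is clear, as $\te_0=x_1$ there.

This proves (M), and shows that $P(E)=P_R$ for $E\in U(R)$. Thus (P1) and (P2)
say precisely that the blocks $U(R)$ are listed in the order of the roots, each
starting with $R$. Both kinds of ordering do this, and it determines the set
\eqref{sing}.

For $n\le2$, only the block of a vertex $v$ in the plane can have more than two
elements. It consists of $v$, the ascending edges $e_1,\dots,e_m$, numbered as
the half-line in (P3) crosses them, and the chambers $C_i$ between $e_i$ and
$e_{i+1}$. Rule (P3) yields $v,e_1,C_1,e_2,\dots,C_{m-1},e_m$. Multiply the
equation of $|e_m|$ by a large factor. Then $N_v$ decreases along the line
$\ph_v=1$ from $|e_1|$ to $|e_m|$. So $\la(e_1)<\dots<\la(e_m)$, and Definition
\ref{order} yields the same list.
\end{proof}

Hence Theorem \ref{main} contains \cite[Theorem 6]{SS} with only the rule (P3)
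replaced, and contains it unchanged for $n\le2$.

\subsection{Two examples in dimension three}

We now show that (P3) cannot be kept. In this subsection $\lt$ is the polar
ordering, and $\Phi$ is obtained from it by Definition \ref{gradient}.

Let $t>0$ be small, put $v=(1,t,t^2)$, and write $(x,y,z)=(x_1,x_2,x_3)-v$. Let
$\A$ consist of the four planes
$$y=x,\qquad y=-x,\qquad y+z=2x,\qquad y+z=-2x,$$
and let $\A'=\A\cup\{x=0\}$.

The polar coordinates are generic for both arrangements, with $\tan\delta=2t$.
The origin is on no plane. The only bounded facet is $v$, and it lies in $B$,
since $\tan\te_1(v)=t\sqrt{1+t^2}$ and $\tan\te_2(v)=t$. A half-line from the
origin in $\ov B$ has direction $(1,O(t),O(t^2))$, so it crosses each of the five
planes. The lines of both arrangements are $v+\R u$, with $u$ one of
$$(0,0,1),\qquad(\pm1,1,1),\qquad(\pm1,-1,3),\qquad(0,-1,1).$$
For $0\le\tau\le2t$, the half-plane $\{x_3=\tau x_2,\ x_2>0\}$ meets such a line
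only at $v+su$ with $s=t(\tau-t)/(1-\tau u_2)=O(t^2)$. There
$\tan\te_1=t+O(t^2)$, so the point lies in $\ov B$.

\begin{ex}[$\Phi$ is not a vector field]
The chamber $C=\{y>|x|,\ y+z>2|x|\}$ of $\A$ has four edges $e_0,e_\pm,d$,
issuing from $v$ in the directions $(0,0,1)$, $(\pm1,1,1)$, $(0,1,-1)$. Its
two-dimensional facets are $f_\pm$, spanned by $e_0$ and $e_\pm$, and $g_\pm$,
spanned by $e_\pm$ and $d$.

The edge $d$ meets $V_2$, so $C$ and $g_\pm$ precede $v$ by (P1). The closures of
$e_0,e_\pm,f_\pm$ miss $V_2$ and have $v$ as their only vertex. These facets
therefore follow $v$ and are compared by (P3), on a half-plane as above with
$\tau$ slightly greater than $t$. On it $\te_1$ increases with $x_2/x_1$, and
$f_\pm$ cuts a segment. At the end of the segment on $e_0$ we have $x_2/x_1=t$.
At the end on $e_\pm$ we have $x_2/x_1=(t+s)/(1\pm s)>t$, as $s>0$ is small. So,
for either sign,
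\begin{equation}\label{chain}
C,\ g_\pm\ \lt\ v\ \lt\ e_0\ \lt\ f_\pm\ \lt\ e_\pm .
\end{equation}
Since $C\lt f_\pm$, neither $[C\prec f_+]$ nor $[C\prec f_-]$ is the end of a
pair. Since $e_0\lt f_\pm$, both
$$([C\prec f_+],[C\prec e_0])\qquad\text{and}\qquad([C\prec f_-],[C\prec e_0])$$
belong to $\Phi$. The cell $[C\prec e_0]$ lies in two pairs.
\end{ex}

\begin{ex}[$\Phi$ has a closed path]
In $\A'$ the plane $x=0$ divides $C$ into the chambers $C_\pm=C\cap\{\pm x>0\}$.
The facets $v,e_0,e_\pm,f_\pm,g_\pm$ are unaffected, and so are their relations
in \eqref{chain}. The rays of $C_\pm$ at $e_\pm$ are $f_\pm$ and $g_\pm$, and both
precede $e_\pm$. Hence $[C_\pm\prec e_\pm]$ is not the end of a pair, and
$$([C_+\prec e_+],[C_+\prec v])\qquad\text{and}\qquad
([C_-\prec e_-],[C_-\prec v])$$
belong to $\Phi$. The only plane separating $C_+$ from $C_-$ is $x=0$, and it
contains neither $e_+$ nor $e_-$. So the origin of each of these two pairs is a
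face of the end of the other, and they form a closed path.
\end{ex}

\begin{rmk}
The proof in \cite{SS} argues inside the sections of (P3). But the ordering of a
section need not agree with the original one on facets outside the block: in
Example 1 the section of $C$ follows that of $e_0$, whereas $C\lt e_0$. In our
construction $\ph_G\le\ph_F$, so $U(G)\subset U(F)$, and no such facet can enter
at a later stage.
\end{rmk}

\begin{thebibliography}{dAD15}

\bibitem[Ad14]{Ad}
K. Adiprasito, \emph{Combinatorial stratifications and minimality of
$2$-arrangements}, J. Topol. \textbf{7} (2014); arXiv:1211.1224.

\bibitem[BM71]{BM}
H. Bruggesser, P. Mani, \emph{Shellable decompositions of cells and spheres},
Math. Scand. \textbf{29} (1971), 197--205.

\bibitem[dAD15]{dAD}
G. d'Antonio, E. Delucchi, \emph{Minimality of toric arrangements}, J. Eur. Math.
Soc. \textbf{17} (2015), 483--521.

\bibitem[De08]{De}
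E. Delucchi, \emph{Shelling-type orderings of regular CW-complexes and acyclic
matchings of the Salvetti complex}, Int. Math. Res. Not. (2008); arXiv:0705.3107.

\bibitem[DS10]{DS}
E. Delucchi, S. Settepanella, \emph{Combinatorial polar orderings and recursively
orderable arrangements}, Adv. in Appl. Math. \textbf{44} (2010); arXiv:0711.1517.

\bibitem[DP03]{DP}
A. Dimca, S. Papadima, \emph{Hypersurface complements, Milnor fibers and higher
homotopy groups of arrangements}, Ann. of Math. (2) \textbf{158} (2003),
473--507.

\bibitem[Fo98]{Fo98}
R. Forman, \emph{Morse theory for cell complexes}, Adv. Math. \textbf{134}
(1998), 90--145.

\bibitem[Fo02]{Fo02}
R. Forman, \emph{A user's guide to discrete Morse theory}, S\'em. Lothar. Combin.
\textbf{48} (2002).

\bibitem[LP21]{LP}
D. Lofano, G. Paolini, \emph{Euclidean matchings and minimality of hyperplane
arrangements}, Discrete Math. \textbf{344} (2021), 112232; arXiv:1809.02476.

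\bibitem[OS80]{OS}
P. Orlik, L. Solomon, \emph{Combinatorics and topology of complements of
hyperplanes}, Invent. Math. \textbf{56} (1980), 167--189.

\bibitem[Ra02]{Ra}
R. Randell, \emph{Morse theory, Milnor fibers and minimality of hyperplane
arrangements}, Proc. Amer. Math. Soc. \textbf{130} (2002), 2737--2743.

\bibitem[Sa87]{Sa}
M. Salvetti, \emph{Topology of the complement of real hyperplanes in $\C^N$},
Invent. Math. \textbf{88} (1987), 603--618.

\bibitem[SS07]{SS}
M. Salvetti, S. Settepanella, \emph{Combinatorial Morse theory and minimality of
hyperplane arrangements}, Geom. Topol. \textbf{11} (2007), 1733--1766;
arXiv:0705.2874.

\bibitem[Yo07]{Yo}
M. Yoshinaga, \emph{Hyperplane arrangements and Lefschetz's hyperplane section
theorem}, Kodai Math. J. \textbf{30} (2007), 157--194.

\bibitem[Za75]{Za}
T. Zaslavsky, \emph{Facing up to arrangements: face-count formulas for partitions
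of space by hyperplanes}, Mem. Amer. Math. Soc. \textbf{1} (1975), no. 154.

\end{thebibliography}

\end{document}
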